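\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\house}[1]{\overline{\vert #1\vert}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}

\title[Universal forms and Northcott property via Gram determinants]{Universal quadratic forms and Northcott property via Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Daans, Kala, and Man that a totally real field of infinite degree whose totally positive integers have the Northcott property admits no universal quadratic lattice. The proof uses only the Cauchy--Schwarz inequality and the expansion of a determinant along a row. It also gives more: if a totally real field of any degree has a universal lattice of rank $r$, then the subfield generated by the totally positive integers of house less than $2^n$ grows at most $6r$ times as $n$ increases.
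\end{abstract}

\maketitle

\section{Introduction}

Lagrange's four square theorem provides the first example of a \emph{universal} quadratic form, a positive definite integral form that represents all the totally positive integers of its field. By the work of Hsia--Kitaoka--Kneser \cite{HKK}, each totally real number field carries such a form. Daans--Kala--Man \cite{DKM} discovered that this can fail in infinite degree. Writing $\qq^{[q]}$ for the field generated by the totally real Galois number fields of degree $q$, they proved the following.

\begin{thm}[{\cite[Theorem 1.1]{DKM}}]\label{thm:examples}
Let $q$ be a prime or the square of a prime. A subfield of $\qq^{[q]}$ of infinite degree over $\qq$ admits no universal quadratic lattice.
\end{thm}

The obstruction is a shortage of small integers. The \emph{house} $\house{\alpha}$ of an algebraic number $\alpha$ is the largest absolute value of a conjugate of $\alpha$, and a set of algebraic numbers has the \emph{Northcott property} if each of its subsets of bounded house is finite. For a ring $\co$ of totally real numbers, $\co^+$ stands for the set of its totally positive elements. The main theorem of \cite{DKM}, in its general form, reads as follows.

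\begin{thm}[{\cite[Theorems 1.2 and 3.1]{DKM}}]\label{thm:main}
Let $K$ be a totally real field of infinite degree over $\qq$, and let $\co$ be a subring of its ring of integers $\co_K$ with $\Frac\co=K$. If $\co^+$ has the Northcott property, then no quadratic $\co$-lattice is universal.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}.

The original proof is a descent. One shows that the lattice is defined over a number field \cite[Proposition 2.1]{DKM}, chooses integral coordinates, and bounds the coordinates of a vector $v$ in terms of $Q(v)$ by an eigenvalue estimate of Kala--Yatsyna \cite[Lemma 4]{KY}. The coordinates are then shifted to become totally positive and are represented in turn, and this is repeated until all the elements involved are small. One may replace the iteration by the choice of a minimal element, as in the proof of \cite[Theorem 7]{KY}, but the preparatory steps remain. They reappear in Prakash's extension of the theorem to forms of higher degree \cite{Pr}. A second obstruction to universality, coming from totally positive units, is studied in \cite{DKM, DKMWY}; we do not discuss it here.

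Our proof needs no field of definition, no coordinates, no eigenvalue estimate, and no descent. Instead, we choose elements of $\co^+$, independently of the lattice, which can only be represented by linearly independent vectors. For an integer $n\ge0$, put
\begin{equation}\label{eq:chain}
K_n=\qq\bigl(\alpha\in\co^+ \bigm| \house{\alpha}<2^n\bigr),
\end{equation}
and call $n$ a \emph{jump} of $\co$ if $K_{n+1}\neq K_n$.

\begin{thm}\label{thm:jumps}
Let $K$ be a totally real field of finite or infinite degree, and let $\co\subseteq\co_K$ be a subring with $\Frac\co=K$. If there is a universal quadratic $\co$-lattice of rank $r$, then $\co$ has at most $6r$ jumps.
\end{thm}

Theorem \ref{thm:main} follows at once, because a chain of number fields must grow infinitely often in order to exhaust a field of infinite degree. The idea behind Theorem \ref{thm:jumps} is to represent one new element from each of several well-separated jumps. By the Cauchy--Schwarz inequality, all the entries of the resulting Gram matrix except the last one lie in a field that does not contain the last one. By induction, the determinant cannot vanish. As no constant in this argument depends on the lattice, we also obtain lower bounds on ranks over the number fields inside $K$ (Corollary \ref{cor:subfields}).

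The ingredients have precedents over number fields. Blomer--Kala \cite{BK} bounded ranks from below by using the Cauchy--Schwarz inequality to restrict the off-diagonal entries of a Gram matrix, and Kala--Svoboda \cite{KS} and Kala \cite{Ka} used it to force these entries into a subfield. In a similar spirit, Kr\'asensk\'y--Tinkov\'a--Zemkov\'a \cite[Section 6]{KTZ} showed that certain $4\times4$ Gram determinants over biquadratic fields are non-zero. Subfields generated by integers of small house, as well as the shift by a rational integer in \eqref{eq:shift} below, occur in both \cite{KY} and \cite{DKM}. What appears to be new is the determinant induction along the chain \eqref{eq:chain}, and the resulting Theorem \ref{thm:jumps}.

In Section \ref{sect:lattices} we fix the terminology, and in Section \ref{sect:northcott} we prove Theorems \ref{thm:jumps} and \ref{thm:main}. Section~\ref{sect:abelian} is needed only for the application, Theorem \ref{thm:examples}.

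\section{Quadratic lattices}\label{sect:lattices}

Our definitions agree with those of \cite{DKM}. A \emph{totally real field} is an algebraic extension $K/\qq$ all of whose complex embeddings are real. The conjugates of $\alpha\in K$ are then the numbers $\sigma(\alpha)$ for the embeddings $\sigma:K\to\rr$, and $\alpha$ is \emph{totally positive} if they are all positive. In this section and the next, $K$ is a totally real field and $\co$ is a ring with $\zz\subseteq\co\subseteq\co_K$ and $\Frac\co=K$.

A \emph{quadratic $\co$-lattice} $(\Lambda,Q)$ consists of a quadratic form $Q$ on a finite-dimensional $K$-vector space and a finitely generated $\co$-submodule $\Lambda$ of that space. When $\co=\co_K$, we speak of a quadratic lattice over $K$. The \emph{rank} of the lattice is $\dim_K K\Lambda$. The lattice is \emph{positive definite} if $Q(v)\in\co^+$ for all non-zero $v\in\Lambda$, and \emph{universal} if in addition $\co^+\subseteq Q(\Lambda)$. We work with the symmetric $K$-bilinear form
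\[
b(v,w)=Q(v+w)-Q(v)-Q(w),
\]
for which $b(v,v)=2Q(v)$. The only fact that we need about lattices is the Cauchy--Schwarz inequality.

\begin{lem}\label{lem:CS}
If $(\Lambda,Q)$ is positive definite and $v,w\in\Lambda$, then $b(v,w)\in\co$ and
\[
\house{b(v,w)}\le 2\Bigl(\house{Q(v)}\cdot\house{Q(w)}\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
The first claim holds because $Q(\Lambda)\subseteq\co$. For an embedding $\sigma:K\to\rr$, the real binary form $\sigma(Q(v))x^2+\sigma(b(v,w))xy+\sigma(Q(w))y^2$ takes the value $\sigma(Q(xv+yw))\ge0$ at each $(x,y)\in\zz^2$. It is therefore positive semidefinite, and so $\sigma(b(v,w))^2\le4\sigma(Q(v))\sigma(Q(w))$.
\end{proof}

\section{Jumps and the Northcott property}\label{sect:northcott}

Let $K_0\subseteq K_1\subseteq\cdots$ be the fields \eqref{eq:chain}. For $n\ge1$ we have
\begin{equation}\label{eq:shift}
\beta\in\co,\quad \house{\beta}<2^{n-1}\quad\Longrightarrow\quad \beta\in K_n,
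\end{equation}
since all the conjugates of $\beta+2^{n-1}$ then lie in the interval $(0,2^n)$.

\begin{proof}[Proof of Theorem $\ref{thm:jumps}$]
Let $(\Lambda,Q)$ be universal of rank $r$, and let $n_1<\dots<n_m$ be jumps in the same residue class modulo $6$. It suffices to show that $m\le r$.

For each $i$, the definition of a jump gives $\alpha_i\in\co^+\setminus K_{n_i}$ with $\house{\alpha_i}<2^{n_i+1}$. Choose $v_i\in\Lambda$ with $Q(v_i)=\alpha_i$, and put
\[
b_{ij}=b(v_i,v_j),\qquad D_k=\det(b_{ij})_{1\le i,j\le k}.
\]
We show by induction that $D_k\ne0$ for $1\le k\le m$, starting from $D_1=2\alpha_1\neq0$.

Let $k\ge2$. If $i,j\le k$ are not both equal to $k$, then $n_i+n_j\le 2n_k-6$, and Lemma \ref{lem:CS} yields
\[
\house{b_{ij}}<2^{2+(n_i+n_j)/2}\le 2^{n_k-1}.
\]
By \eqref{eq:shift}, all these entries lie in $K_{n_k}$. The remaining entry is $b_{kk}=2\alpha_k$, so expansion along the last row gives
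\[
D_k=2\alpha_kD_{k-1}+c,\qquad\text{where } D_{k-1},\,c\in K_{n_k}.
\]
As $D_{k-1}\ne0$ and $\alpha_k\notin K_{n_k}$, it follows that $D_k\ne0$.

In particular, $D_m\neq0$. Hence $v_1,\dots,v_m$ are linearly independent over $K$, and $m\le r$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By the Northcott property, each $K_n$ is a number field. By \eqref{eq:shift}, the union of these fields contains $\co$, and so it equals $K$. As $K$ has infinite degree, there are infinitely many jumps, and Theorem \ref{thm:jumps} rules out a universal lattice of any rank.
\end{proof}

The proof uses only finitely many elements of $\co^+$ to exclude a given rank, which has the following consequence.

\begin{cor}\label{cor:subfields}
Suppose that $K$ has infinite degree and that $\co_K^+$ has the Northcott property. For every positive integer $r$ there is a number field $F\subset K$ such that no field $E$ with $F\subseteq E\subseteq K$ admits a universal quadratic lattice of rank at most $r$.
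\end{cor}

\begin{proof}
Take $6r+1$ jumps $n_i$ of $\co_K$, and let $F$ be generated by corresponding elements $\alpha_i\in\co_K^+\setminus K_{n_i}$ with $\house{\alpha_i}<2^{n_i+1}$. For $F\subseteq E\subseteq K$, the fields $E_n$ attached to $\co_E$ by \eqref{eq:chain} satisfy $E_n\subseteq K_n$. Thus $\alpha_i\in E_{n_i+1}\setminus E_{n_i}$, so every $n_i$ is a jump of $\co_E$, and Theorem \ref{thm:jumps} applies.
\end{proof}

\section{Abelian extensions of bounded exponent}\label{sect:abelian}

In \cite{DKM}, Theorem \ref{thm:examples} is deduced from Theorem \ref{thm:main} by means of a theorem of Bombieri--Zannier on the Weil height \cite[Theorem 1]{BZ} (see \cite{Wi} for another proof). Only the case of algebraic integers and the house is needed. This case is not new, but we include a direct argument for completeness. As in \cite{BZ}, the point is to bound the ramified primes; we do so with a congruence coming from inertia, a device familiar from Amoroso--Dvornicich \cite{AD}. We use Hermite's theorem \cite[Theorem III.2.13]{Ne}: a number field has only finitely many extensions of a given degree that are unramified at all prime ideals outside a given finite set.

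\begin{prop}\label{prop:abelian}
Let $F$ be a number field, $m$ a positive integer, and $A/F$ an abelian extension whose Galois group has exponent dividing $m$. Then $\co_A$ has the Northcott property.
\end{prop}

\begin{proof}
Fix $t>0$, let $\alpha\in\co_A$ satisfy $\house{\alpha}<t$, and put $E=F(\alpha)$. Suppose that a prime ideal $\mathfrak p\nmid m$ of $F$ ramifies in $E$. As $E/F$ is abelian, all the primes above $\mathfrak p$ have the same inertia group $I\neq1$. The ramification is tame, so $I$ is cyclic, and the ramification index $|I|$ is at most~$m$. For $1\ne\tau\in I$, the element $\beta=\tau(\alpha)-\alpha$ is non-zero and lies in every prime of $E$ above $\mathfrak p$. Hence $\beta^m\in\mathfrak p\co_E$, and taking norms gives
\[
\Norm(\mathfrak p)^{[E:F]}\le|\Norm_{E/\qq}(\beta)|^m<(2t)^{m[E:\qq]}.
\]
Thus $\Norm(\mathfrak p)<(2t)^{m[F:\qq]}$, and so $E/F$ is unramified outside a finite set $S$ of prime ideals that depends only on $F$, $m$, and $t$.

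Now $E$ is a compositum of cyclic extensions of $F$ that have degree at most $m$ and are unramified outside $S$. By Hermite's theorem, there are only finitely many such extensions. Therefore all the elements $\alpha$ under consideration lie in a single number field, which contains only finitely many integers of house less than $t$.
\end{proof}

\begin{thm}\label{thm:abelian}
Let $A$ be an abelian extension of finite exponent of a number field $F$. A totally real subfield $K\subseteq A$ of infinite degree over $\qq$ admits no universal quadratic lattice.
\end{thm}

\begin{proof}
By Proposition \ref{prop:abelian}, the subset $\co_K^+$ of $\co_A$ has the Northcott property. Apply Theorem~\ref{thm:main} with $\co=\co_K$.
\end{proof}

The compositum of all extensions of $F$ of degree at most $d$ is Galois over $F$, with group of exponent dividing $d!$. Taking for $A$ its maximal abelian subextension, we recover \cite[Theorem~3.2]{DKM}.

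\begin{proof}[Proof of Theorem $\ref{thm:examples}$]
The group $\Gal(\qq^{[q]}/\qq)$ embeds into a product of groups of order $q$. These groups are abelian because $q$ is a prime or the square of a prime. Hence Theorem \ref{thm:abelian} applies with $F=\qq$ and $A=\qq^{[q]}$.
\end{proof}

\end{document}
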